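# Seven lines in ℝ³ and sixteen lines in ℝ⁵: beyond the Cohn–Woo theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn and Woo proved that the rhombic dodecahedron code of seven lines in ℝ³ is universally optimal and is the unique optimal code. They conjectured the same for sixteen analogous lines in ℝ⁵. We extend their theorem to a strictly larger class of potentials, including $|\langle x,y\rangle|^p$ for every real $p\ge 8$. We show that there are exactly three optimal codes of sixteen lines in ℝ⁵, so their conjecture is false as stated. We then prove that their sixteen lines uniquely minimize energy for all sufficiently large exponents.

## 1. Introduction

Represent lines in $\mathbb R^n$ by unit vectors, and put
$$E_f(X)=\sum_{i<j}f(\langle x_i,x_j\rangle^2).$$
A set of lines is an *optimal code* if it minimizes $\max_{i\ne j}|\langle x_i,x_j\rangle|$ among sets of its size. It is *universally optimal* if it minimizes $E_f$ for every absolutely monotonic $f$ on $[0,1)$. Equivalently, it minimizes $\sum_{i<j}|\langle x_i,x_j\rangle|^p$ for every even integer $p$. Uniqueness always means uniqueness up to isometry.

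The rhombic dodecahedron code $\mathcal R$ consists of the three coordinate axes and the four diagonals of the cube in $\mathbb R^3$. Its energy is
$$E_f(\mathcal R)=3f(0)+6f(1/9)+12f(1/3).$$

### Previous results

Conway, Hardin and Sloane [CHS] showed that $\mathcal R$ is an optimal code. Cohn and Woo [CW, Theorem 1] proved that it is the unique one, and that it is universally optimal. Their proof [CW, §4] uses five computer-generated certificates, and establishes in particular:

> **(CW)** $\mathcal R$ is the unique minimizer of $E_f$ for $f(s)=s^2$, $s^3$ and $s^3(s-1/9)$.

Their interpolation argument uses the nonnegativity of seven derivatives of $f$. It therefore covers real $p\ge12$ as well as even $p$.

Let $\mathcal C_1$ be the sixteen lines through the permutations of $(5,-1,-1,-1,-1,-1)$ and $(1,1,1,-1,-1,-1)$, in the sum-zero hyperplane of $\mathbb R^6$. This is an optimal code [CHS]. Conjecture 12 of [CW] asserts that it is universally optimal and is the unique optimal code. Cohn and Woo report that three-point bounds do not seem to settle this. They also give two optimal codes of eleven lines in $\mathbb R^4$, and leave open whether there are others [CW, Appendix A].

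Since then, Cohn, de Laat and Leijenhorst [CLL] have proved universal optimality of 288 points in $S^{15}$. Kryvonos, Liehr and Taylor [KLT] give counterexamples, one due to Cohn, to the spherical Conjectures 13 and 14 of [CW]. I know of no earlier strengthening of the seven-line theorem and no earlier progress on Conjecture 12.

### New results for seven lines

**Theorem 1.** Any seven unit vectors in $\mathbb R^3$ can be labelled $a_1,a_2,a_3,b_1,\dots,b_4$ so that
$$\sum_{i=1}^3\sum_{j=1}^4\langle a_i,b_j\rangle^{10}\ge \frac{12}{3^5},$$
with strict inequality unless their lines form $\mathcal R$.

**Theorem 2.** The code $\mathcal R$ minimizes $E_f$ among sets of seven lines in $\mathbb R^3$ in each of the following cases.

**(a)** The function $f$ is convex and nondecreasing, and for some $\lambda\ge0$,
$$f(s)\ge f(1/3)+\lambda(s^5-3^{-5})\qquad(0\le s\le 5/9).$$
The minimizer is unique if $\lambda>0$. This case includes every convex nondecreasing function of $s^5$.

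**(b)** The function $f$ is $C^6$ on $[0,1)$ and $f',\dots,f^{(6)}\ge0$. The minimizer is unique unless $f$ is affine on $[0,1/3]$.

**(c)** $f(s)=s^{p/2}$ with real $p\ge8$. The minimizer is unique.

Theorem 2 strictly contains the Cohn–Woo theorem. Theorems 1 and 2(a) do not use [CW] or a computer. Parts (b) and (c) use (CW).

Non-even exponents are not a formal consequence of universal optimality. Take an axis and six equally spaced lines at angle $\arccos\sqrt{2/9}$ from it. For $p=2.2$ this configuration has energy $4.117\ldots$, while $\mathcal R$ has energy greater than $4.118$.

### New results for sixteen and eleven lines

We define two further codes in $\mathbb R^5$, each as a union $A\cup B$.

For $\mathcal C_2\subset\mathbb R^3\oplus\mathbb R^2$, let $\omega_1,\omega_2,\omega_3\in\mathbb R^2$ be unit vectors at mutual angles of $120^\circ$. Take the $7+9$ lines
$$A:\ \Big(\tfrac{(1,\pm1,\pm1)}{\sqrt3};0\Big),\ \Big(-\tfrac{(1,1,1)}{3\sqrt3};\tfrac{\sqrt8}{3}\omega_k\Big);\qquad B:\ \Big(\sqrt{\tfrac35}\,e_i;\sqrt{\tfrac25}\,\omega_k\Big).$$

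For $\mathcal C_3$, put $\mu=1/\sqrt5$, $q=\sqrt{(1-\mu)/2}$ and $t=\sqrt{(1+\mu)/2}$, so that $qt=\mu$. Take the $8+8$ lines
$$A:\ (\sqrt\mu,\pm q,\pm q,0,0),\ (0,0,q,\pm t,0),\ (0,q,0,0,\pm t);$$
$$B:\ (\sqrt\mu,0,0,\pm q,\pm q),\ (0,t,0,\pm q,0),\ (0,0,t,0,\pm q).$$

For $\mathcal C_1$, let $A$ and $B$ be its orbits of sizes 6 and 10.

In all three codes, every inner product between $A$ and $B$ is $\pm1/\sqrt5$. The other absolute inner products are as follows.

| Code | Within $A$ | Within $B$ | Pairs at the minimal angle |
|---|---|---|---|
| $\mathcal C_1$ | $1/5$ | $1/3$ | 60 |
| $\mathcal C_2$ | $1/9,\ 1/3$ | $1/5,\ 2/5$ | 63 |
| $\mathcal C_3$ | $0,\ 1-2\mu,\ q^2,\ \mu$ | $0,\ 1-2\mu,\ q^2,\ \mu$ | 76 |

In particular, the three codes are pairwise non-isometric.

**Theorem 3.**

**(a)** The optimal codes of sixteen lines in $\mathbb R^5$ are exactly $\mathcal C_1,\mathcal C_2,\mathcal C_3$.

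**(b)** The optimal codes of eleven lines in $\mathbb R^4$ are exactly the two listed in [CW]:

- $\mathcal D_1$, the twelve diagonals of the 24-cell with one removed;
- $\mathcal D_2$, the lines through $(1,\pm1,\pm1,0)$, $e_4$, and $\sqrt3e_i\pm e_4$ for $i\le3$.

**Theorem 4.** Let $h:[0,1]\to[0,\infty]$ be continuous, strictly increasing and $C^2$ on $(0,1)$, with $h'(1/5)>0$. For all sufficiently large real $K$, the code $\mathcal C_1$ is the unique minimizer of $E_{h^K}$ among sixteen lines in $\mathbb R^5$.

This covers $|\langle x,y\rangle|^p$, Riesz potentials and Gaussians with large parameter. It proves the energy assertion of Conjecture 12 for all but finitely many of the extreme rays $s^k$ of the cone of absolutely monotonic functions. The threshold is not computed, and I do not prove full universal optimality of $\mathcal C_1$.

## 2. Two standard facts

If $m$ unit vectors in $\mathbb R^n$ satisfy $\sum x_ix_i^T=\frac mnI+P$, then $\operatorname{tr}P=0$ and
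$$\sum_{i<j}\langle x_i,x_j\rangle^2=\tfrac12\Big(\frac{m^2}n-m+\operatorname{tr}P^2\Big).\tag{1}$$
This is the identity behind Welch's bound.

Now take $n(n+1)/2+1$ unit vectors. The matrices $xx^T$ are linearly dependent. Separating signs and taking traces gives disjoint subfamilies $A,A'$ and positive probability weights $\alpha,\beta$ with
$$\sum_{a\in A}\alpha_a aa^T=\sum_{b\in A'}\beta_b bb^T=:M.\tag{2}$$
Hence
$$\sum_{a\in A,\ b\in A'}\alpha_a\beta_b\langle a,b\rangle^2=\operatorname{tr}M^2\ge\frac1n,\tag{3}$$
with equality only if $M=I/n$. This is the Radon-partition proof of the orthoplex bound of Rankin and [CHS]. It shows that all the codes in Theorem 3 are optimal.

## 3. Seven lines

**Lemma 5.** Let $u_1,\dots,u_4\in[0,1]$ have sum $U$, and suppose that
$$\sum_l\sqrt{(1-u_l)(U-u_l)}\ge U.$$
Then $\sum u_l^{4/3}\le4(3/4)^{4/3}=2.7256\ldots$, with equality only if every $u_l=3/4$.

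*Proof.* Cauchy–Schwarz gives $U^2\le3U(4-U)$, so $U\le3$. Since $u_l^{4/3}\le u_l$, we may assume $U\ge2.7$.

Put $\eta(u)=\sqrt{(1-u)(3-u)}$ and $k(u)=\eta(u)-8u/15$. Since $U-u\le\frac U3(3-u)$, the hypothesis gives
$$\sum\eta(u_l)\ge\sqrt{3U}\ge\tfrac75+\tfrac8{15}U.$$
The last inequality holds at $U=2.7$ and $U=3$, and hence between them by concavity. Thus $\sum k(u_l)\ge7/5$.

For $\lambda>0$, let $F(u)=u^{4/3}+\lambda k(u)$. Then
$$\sum u_l^{4/3}\le\sum F(u_l)-\tfrac75\lambda.\tag{4}$$
The function $F''=\frac49u^{-2/3}-\lambda\eta^{-3}$ is strictly decreasing. So if $F'(v)=0>F''(v)$ and $c<v$, the maximum of $F$ on $[c,1]$ can be attained only at $c$ or $v$. We use the values
$$k(0)=\sqrt3,\quad k(\tfrac13)=\tfrac{52}{45},\quad k(\tfrac34)=\tfrac7{20},\quad k(\tfrac{11}{12})=-\tfrac{13}{180},$$
$$k'(\tfrac34)=-\tfrac{11}5,\qquad k'(\tfrac{11}{12})=-\tfrac{47}{15}.$$

*Case 1: all $u_l\ge1/3$.* Take $\lambda=\frac{20}{33}(3/4)^{1/3}=0.5506\ldots$. Then $F'(3/4)=0>F''(3/4)$, and
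$$F(1/3)<0.868<0.874<F(3/4).$$
The right side of (4) is therefore at most $4F(3/4)-\frac75\lambda=4(3/4)^{4/3}$. Equality forces every $u_l=3/4$.

*Case 2: some $u_l<1/3$.* Take $\lambda=\frac{20}{47}(11/12)^{1/3}=0.4133\ldots$. Then $F'(11/12)=0>F''(11/12)$, the function $F$ is convex on $[0,1/3]$, and
$$F(0)<0.716,\qquad F(1/3)<0.709,\qquad F(11/12)<0.861.$$
The right side of (4) is less than $0.716+3(0.861)-1.4(0.413)<2.721$. ∎

### Proof of Theorem 1

**Step 1: the labelling.** We claim that there are a labelling, a probability vector $(\beta_1,\dots,\beta_4)$ and a $3\times4$ matrix $V$ such that
$$\sqrt{\beta_j}\,b_j=\sum_iV_{ij}a_i,\qquad VV^T\text{ is diagonal with trace }1.\tag{5}$$
By compactness, it suffices to prove this when any three of the seven vectors are independent.

Each side of (2) spans the range of $M$. A range of dimension 1 or 2 would contain two parallel or four coplanar vectors, respectively. So $M$ has rank 3, and one side has exactly three vectors $a_1,a_2,a_3$. Call the other four vectors $b_j$, giving weight zero to an unused one. Define $V$ by expanding $\sqrt{\beta_j}\,b_j$ in the basis $(a_i)$. Then (2) says that $VV^T=\operatorname{diag}(\alpha)$, which proves (5).

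**Step 2: Hölder's inequality.** Let $V_j$ be the columns of $V$. Put $g_j=(\langle a_i,b_j\rangle)_{i\le3}$ and $S=\sum_j\|g_j\|_{10}^{10}$. By (5), $\sqrt{\beta_j}=\langle V_j,g_j\rangle$. Using $\|v\|_{10/9}\le\|v\|_1^{4/5}\|v\|_2^{1/5}$, we obtain
$$1\le\sum_j\|V_j\|_{10/9}^2\|g_j\|_{10}^2\le\Big(\sum_j\|V_j\|_{10/9}^{5/2}\Big)^{4/5}S^{1/5}\le T^{4/5}S^{1/5},\tag{6}$$
where $T=\sum_j\|V_j\|_1^2\|V_j\|_2^{1/2}$.

**Step 3: bounding $T$.** Let $\sigma_1,\dots,\sigma_4$ be the vectors of $\{\pm1\}^3$ with coordinate product 1. They sum to zero. By (5), the vectors $y_l=V^T\sigma_l\in\mathbb R^4$ are unit vectors with sum zero.

Partition the column indices into possibly empty sets $J_1,\dots,J_4$, so that $\|V_j\|_1=|(y_l)_j|$ for $j\in J_l$. Put
$$u_l=\sum_{j\in J_l}(y_l)_j^2,\qquad c_l=\sum_{j\in J_l}\|V_j\|_2^2,\qquad U=\sum_l u_l.$$
Then $u_l\in[0,1]$ and $\sum c_l=1$.

Define $z\in\mathbb R^4$ by $z_j=(y_l)_j$ for $j\in J_l$. Cauchy–Schwarz on the coordinates outside $J_l$ gives
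$$\langle y_l,z\rangle\ge u_l-\sqrt{(1-u_l)(U-u_l)}.$$
The left sides sum to zero, so Lemma 5 applies. With Hölder's inequality it yields
$$T\le\sum_lu_lc_l^{1/4}\le\Big(\sum_lu_l^{4/3}\Big)^{3/4}\le\frac3{\sqrt2}.\tag{7}$$
By (6), $S\ge T^{-4}\ge4/81=12/3^5$.

**Step 4: equality.** Equality in (7) forces $u_l=3/4$ and $c_l=1/4$ for all $l$. Each $J_l$ is then a singleton, and $\|V_j\|_1^2=3\|V_j\|_2^2$. After relabelling the $b_j$ and changing their signs, $V_j=\sigma_j/(2\sqrt3)$.

Equality in (6) now forces $g_j=\sigma_j/\sqrt3$. Hence $\beta_j=1/4$ and $b_j=\sum_i(\sigma_j)_ia_i/\sqrt3$. The Gram matrix $\Gamma$ of the $a_i$ therefore satisfies $\Gamma\sigma_j=\sigma_j$ for all $j$. So $\Gamma=I$, and the lines form $\mathcal R$. ∎

### Proof of Theorem 2

**(a)** Use the labelling of Theorem 1. The three pairs among the $a_i$ contribute at least $3f(0)$. By (1), the six pairs among the $b_j$ have mean squared inner product at least $1/9$. By Jensen's inequality they contribute at least $6f(1/9)$.

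For the other twelve pairs, put $s_{ij}=\min(\langle a_i,b_j\rangle^2,5/9)$. Since $(5/9)^5>12/3^5$, Theorem 1 gives $\sum s_{ij}^5\ge12/3^5$, strictly unless the code is $\mathcal R$. These pairs contribute at least
$$\sum f(s_{ij})\ge12f(1/3)+\lambda\Big(\sum s_{ij}^5-12/3^5\Big).$$
This proves (a).

**(b), (c)** In both cases we can write
$$f(s)=c_0+c_1s+c_2s^2+s^3g(s),$$
where $c_1,c_2\ge0$, the functions $g,g',g''$ are nonnegative on $(0,1)$, and $sg''(s)$ is nondecreasing. For (b), take $g(s)=\frac12\int_0^1(1-v)^2f'''(vs)\,dv$. For (c), take $g(s)=s^{p/2-3}$.

Let $r(s)=g(s)-g(1/9)-g'(1/9)(s-1/9)\ge0$. Put $\varphi(s)=s^3r(s)$ for $s\ge1/9$, and $\varphi(s)=0$ otherwise. Then
$$f(s)\ge c_0+c_1s+c_2s^2+g(\tfrac19)s^3+g'(\tfrac19)s^3(s-\tfrac19)+\varphi(s),\tag{8}$$
with equality at $0$, $1/9$ and $1/3$. By (1) and (CW), $\mathcal R$ minimizes the energy of each polynomial term. The function $\varphi$ is convex and nondecreasing. It remains to check the inequality in (a) for $\varphi$.

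Write $sg''(s)=\nu([1/9,s])$ for a positive measure $\nu$ on $[1/9,1)$. For $s\ge1/9$,
$$r(s)=\int_{[1/9,s]}\big(s\log(s/\rho)-s+\rho\big)\,d\nu(\rho).$$
Consequently
$$\frac{\varphi'(s)}{s^4}=\int\Psi(s/\rho)\,\frac{d\nu(\rho)}\rho,$$
where $\Psi(x)=0$ for $x\le1$, and $\Psi(x)=(4\log x-3)/x+3/x^2$ for $x\ge1$.

For $x>1$ we have $x^2\Psi'(x)=7-4\log x-6/x$. This expression increases up to $x=3/2$, then decreases, and is positive at 1 and 3. Also $\Psi(5)>0.8>\Psi(3)$. Thus $\Psi$ is nondecreasing on $[0,3]$, and $\Psi\ge\Psi(3)$ on $[3,5]$.

Since $\rho\ge1/9$, it follows that $\varphi'(s)/s^4$ is at most its value at $1/3$ for $s\le1/3$. It is at least that value for $1/3\le s\le5/9$. So, with $\lambda=81\varphi'(1/3)/5$, the function $\varphi(s)-\lambda s^5$ is minimized on $[0,5/9]$ at $1/3$. Part (a) applies to $\varphi$, and (8) proves optimality.

Uniqueness follows if any of $c_2$, $g(1/9)$, $g'(1/9)$, $\lambda$ is positive. If all four vanish, then $g=0$ on $[0,1/3]$ and $f$ is affine there. ∎

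## 4. Proof of Theorem 3

Let $n\in\{4,5\}$ and $\mu=1/\sqrt n$. Let $X$ consist of $n(n+1)/2+1$ unit vectors whose pairwise inner products have absolute value at most $\mu$.

Choose (2) with $|A|\le|A'|$, and put $B=X\setminus A$. By (3), $M=I/n$, so both $A$ and $B$ span $\mathbb R^n$. For $b\in B$ we have $\sum_a\alpha_a\langle a,b\rangle^2=\mu^2$. Hence
$$\langle a,b\rangle=\pm\mu\qquad(a\in A,\ b\in B).\tag{9}$$
Moreover, $|B|\ge6$ if $n=4$, and $|B|\ge8$ if $n=5$.

### 4.1. Circuits

A *circuit* is a minimal linearly dependent subset of $A$. After sign changes, its relation is $\sum_{i=1}^m\gamma_ia_i=0$ with all $\gamma_i>0$.

**Lemma 6.** The $\gamma_i$ are all equal. Either $m=4$, or $n=5$ and $m=6$.

*Proof.* By (9), the signs of $\langle a_i,b\rangle$ split $\{1,\dots,m\}$ into two parts of equal $\gamma$-weight. Since $B$ spans, at least $m-1$ different unordered splittings occur. If $m=n+1$, the splitting determines the line of $b$, so $|B|$ splittings occur.

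Taking the inner product of the relation with $a_i$ gives
$$\gamma_i\le\mu\sum_{k\ne i}\gamma_k.\tag{10}$$
So no part is a singleton, and $m\ge4$. If $m=4$, all three splittings into pairs occur, and the $\gamma_i$ are equal.

Suppose $m=5$. There are at least four two-element parts. No two are disjoint, because each carries half the total weight. They therefore share an element, which forces $\gamma\propto(2,1,1,1,1)$, with exactly four splittings. For $n=5$ this contradicts (10). For $n=4$ it contradicts $|B|\ge6$.

Suppose $m=6$. Then $n=5$, and at least eight splittings occur. If $\{1,2\}$ is a part, every other splitting has a part $\{1\}\cup T$, where $T\subset\{3,4,5,6\}$ has weight $\gamma_2$. As in Erdős's Littlewood–Offord argument, these sets $T$ form an antichain. Sperner's theorem then allows at most $1+6$ splittings. Hence all splittings are of type $3+3$.

If $\gamma_i\ne\gamma_k$, the six $3+3$ splittings that separate $i$ and $k$ form three pairs under the transposition $(i\,k)$. At most one member of each pair is balanced. This allows at most $4+3$ splittings, a contradiction. ∎

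### 4.2. No circuit of size four

Suppose first that $A$ is independent. Then $M=I/n$ makes $A$ an orthonormal basis, and $B\subset\{\pm\mu\}^n$.

- For $n=4$, the set $B$ consists of seven of the eight available lines. This gives $\mathcal D_1$.
- For $n=5$, inner products in $B$ are odd multiples of $1/5$, hence equal to $\pm1/5$. This contradicts (1) for $|B|=11$.

Otherwise $n=5$, any five vectors of $A$ are independent, and we may write $a_1+\dots+a_6=0$. A seventh vector would satisfy $\pm a_1\pm\dots\pm a_5+a_7=0$. The sum or the difference of these relations involves at most four vectors, which is impossible. So $|A|=6$.

The Gram matrix of the vectors $\sqrt{5\alpha_i}\,a_i$ is an orthogonal projection whose kernel is spanned by $(\alpha_i^{-1/2})_i$. Its diagonal entries show that $\alpha_i(1-5\alpha_i)$ is a positive constant. Thus every $\alpha_i<1/5$, and two unequal weights would sum to $1/5$. That would give $\sum\alpha_i<1$.

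Hence all weights equal $1/6$, and $A$ is a regular simplex. The ten lines of $B$ realize all ten splittings, so $X=\mathcal C_1$.

### 4.3. A circuit of size four

Suppose $a_1+a_2+a_3+a_4=0$. The vectors $a_1+a_2$, $a_1+a_3$, $a_1+a_4$ are nonzero and pairwise orthogonal. Use them as the first three axes of $\mathbb R^3\oplus\mathbb R^{n-3}$. The four lines become
$$(\ell_1,\pm\ell_2,\pm\ell_3;0),\qquad \ell_i>0,\quad \sum\ell_i^2=1.$$

The three splittings divide $B$ into three nonempty classes. Up to signs, class $i$ is
$$\{(\mu\ell_i^{-1}e_i;w):w\in W_i\},\qquad |w|^2=R_i^2:=1-\mu^2/\ell_i^2.$$

Call the remaining vectors $(c;d)$ of $A$ *extra*. By (9),
$$\mu c_i/\ell_i+\langle d,w\rangle=\pm\mu\qquad(w\in W_i).\tag{11}$$
Here $d\ne0$, since otherwise $c_i=\pm\ell_i$ and the line belongs to the circuit. Since $A$ spans, the vectors $d$ span $\mathbb R^{n-3}$.

If $n=4$, then $|B|\ge6$ forces each $W_i$ to be the two-element set $\{\pm R_i\}$. By (11), the single extra vector has $c=0$ and $d=\pm1$, and $R_i=1/2$. This gives $\mathcal D_2$ and completes the proof of (b).

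Now let $n=5$. The conditions $|2\ell_i^2-1|\le\mu$ and $\sum\ell_i^2=1$ give
$$q^2\le\ell_i^2\le\mu.$$
Therefore $R_i^2\le2q^2$, with equality only if $\ell_i^2=\mu$. Distinct points of $W_i$ are at distance at least $\sqrt{2-2\mu}=2q$. They thus subtend an angle of at least $90^\circ$ at the origin, and strictly more unless $\ell_i^2=\mu$.

**Case A: some $\ell_i^2=\mu$.** This includes every situation in which some $|W_i|\ge4$.

Say $\ell_1^2=\mu$. Then $\ell_2=\ell_3=R_2=R_3=q$, so $|W_2|,|W_3|\le2$. Since $|B|\ge8$, in suitable coordinates
$$W_1=\{(\pm q,\pm q)\},\qquad W_2=\{\pm w_2\},\qquad W_3=\{\pm w_3\}.$$
There are four extra vectors.

Equation (11) on $W_1$ forces $c_1=0$ and $|d|=t$, with $d$ along a coordinate axis. For $i=2,3$, equation (11) says that either $w_i\parallel d$ and $c_i=0$, or $w_i\perp d$ and $|c_i|=q$. Since $c_2^2+c_3^2=q^2$, each alternative occurs once.

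We may therefore take $w_2=(q,0)$ and $w_3=(0,q)$. The only possible extra lines are $(0,0,q,\pm t,0)$ and $(0,q,0,0,\pm t)$. Hence $X=\mathcal C_3$.

**Case B: all $\ell_i^2<\mu$.** Now $|W_i|\le3$, and a three-element $W_i$ is an acute triangle with circumcentre 0. At least two classes, say $W_1$ and $W_2$, have three elements.

Apply (11) to two extra vectors with independent $d$. It places each $W_i$ among the vertices of a translate of one fixed parallelogram. At most two of the four vertex triangles of a parallelogram are acute, and those two differ by a point reflection. Reversing $e_i$ replaces $W_i$ by $-W_i$. So we may assume that every three-element $W_i$ is the same triangle $\Delta$. The corresponding $\ell_i$ are then equal.

Choose the sign of each extra vector so that (11), for $i=1$, takes the value $\mu$ at one vertex $k$ of $\Delta$ and $-\mu$ at the other two. The vertex $k$ determines $d$ and $c_1$. Moreover, $c_i=c_1$ whenever $W_i=\Delta$.

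*Subcase $|W_3|=2$.* There are four extra vectors, so two of them, $a$ and $a'$, have the same vertex $k$. They differ only in the third coordinate. Thus
$$a,\quad a',\quad(\ell_1,\ell_2,\ell_3;0),\quad(\ell_1,\ell_2,-\ell_3;0)$$
form a circuit. Consider the four vectors of classes 1 and 2 for which $w$ is not vertex $k$. All four have inner products $(-\mu,-\mu,\mu,\mu)$ with this circuit. So Case A applies to the new circuit, and $X=\mathcal C_3$.

*Subcase $|W_3|=3$.* Then $\ell_i^2=1/3$, and $\Delta$ has circumradius $R=\sqrt{2/5}$. There are three extra vectors, one for each vertex.

Let $\theta_k$ be the angles of $\Delta$, put $x_k=\cot\theta_k$, and let $\{k,l,m\}=\{1,2,3\}$. The altitude from vertex $k$ is $2R\sin\theta_l\sin\theta_m$. The origin is at distance $R\cos\theta_k$ from the opposite side. Hence (11) gives
$$|d|^2=\tfrac12(1+x_l^2)(1+x_m^2),\qquad c_1=c_2=c_3=-x_lx_m/\sqrt3.$$
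The condition $|c|^2+|d|^2=1$ becomes
$$(1+3x_l^2)(1+3x_m^2)=4.$$
This holds for all three pairs, so every $x_k^2=1/3$. Thus $\Delta$ is equilateral and $X=\mathcal C_2$. ∎

## 5. Proof of Theorem 4

### The weights of the three codes

Each $\mathcal C_i=A\cup B$ satisfies (2) with $A'=B$ and $M=I/5$, for the following weights.

- For $\mathcal C_1$, both $\alpha$ and $\beta$ are uniform.
- For $\mathcal C_2$, the weight $\alpha$ is $1/10$ on $(1,1,1;0)/\sqrt3$ and $3/20$ on the other six lines, and $\beta$ is uniform.
- For $\mathcal C_3$, both weights are $\mu/4$ on the first four listed lines and $(1-\mu)/4$ on the last four.

Call $e=(a,b)\in A\times B$ a *cross pair*, and put $w_e=\alpha_a\beta_b$. Then
$$\frac1{\sum w_e^2}=\frac{1800}{29}>62\ \text{ for }\mathcal C_2,\qquad \frac1{\sum w_e^2}=\frac{16}{(7/5-2\mu)^2}>62\ \text{ for }\mathcal C_3.\tag{12}$$

In each code, this is the only relation $\sum v_xxx^T=0$ up to scale. Indeed, any relation satisfies $\sum v_x=0$ and $Yv=0$, where $Y_{xy}=(5\langle x,y\rangle^2-1)/4$. The matrix $Y$ is block diagonal with blocks $A$ and $B$. Each block has the form $I-N$ with $N$ nonnegative and irreducible, and has the positive null vector $\alpha$ or $\beta$. By Perron–Frobenius each block has nullity one, so $v\propto(\alpha,-\beta)$.

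In particular, the sixteen matrices $xx^T$ span the 15-dimensional space of symmetric matrices.

### Reduction to a neighbourhood of $\mathcal C_1$

Normalize $h(1/5)=1$, and put $\lambda=h'(1/5)$ and $f_K=h^K$. As $K\to\infty$,
$$E_{f_K}(\mathcal C_1)=60+45h(1/9)^K+15h(1/25)^K\longrightarrow60.$$

Suppose the theorem fails. Then along a sequence $K\to\infty$ there are configurations $X_K$, not isometric to $\mathcal C_1$, with
$$E_{f_K}(X_K)\le E_{f_K}(\mathcal C_1).\tag{13}$$
We pass to subsequences freely.

Eventually every squared inner product $s$ of $X_K$ satisfies $h(s)^K\le61$, so $s\le1/5+O(1/K)$. We may thus assume that $X_K$ converges to an optimal code $X$. By Theorem 3, $X$ is one of the $\mathcal C_i$.

The normalized relations (2) of $X_K$ converge to the unique relation of $X$, which has full support. For a cross pair $e$, let $s_e$ be its squared inner product in $X_K$, and put $\xi_e^K=K(s_e-1/5)$. By (3),
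$$\sum_ew_e^K\xi_e^K\ge0,\qquad\text{where } w_e^K\to w_e>0.$$
The $\xi_e^K$ are bounded above, so this inequality shows that they are bounded. We may assume $\xi_e^K\to\xi_e$, with $\sum w_e\xi_e\ge0$. By (13) and Jensen's inequality,
$$60\ge\sum_e\exp(\lambda\xi_e)=\sum_ew_e\exp(\lambda\xi_e-\log w_e)\ge\exp\Big(-\sum_ew_e\log w_e\Big)\ge\frac1{\sum w_e^2}.$$
By (12), $X=\mathcal C_1$.

### The local estimate

Regard configurations as $5\times16$ matrices. Let $\delta=\delta_K>0$ be the distance from $X_K$ to the $O(5)$-orbit of $X$. Apply an orthogonal map to $X_K$ so that $X$ is a nearest point. We may assume that $(X_K-X)/\delta\to Z\ne0$. Each column of $Z$ is orthogonal to the corresponding column of $X$. Also, $Z$ is orthogonal to $LX$ for every skew-symmetric $L$.

We claim that some cross inner product has nonzero derivative in the direction $Z$. Write $X=(A\ B)$ and $Z=(Z_A\ Z_B)$. If the claim fails, then $Z_A^TB+A^TZ_B=0$. Since $A$ and $B$ have rank 5, there is a matrix $L$ with
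$$Z_A=LA,\qquad Z_B=-L^TB.$$
Then $x^TLx=0$ for every column $x$ of $X$. The matrices $xx^T$ span the symmetric matrices, so $L$ is skew-symmetric and $Z=LX$. This is a contradiction.

The cross inner products of $X$ are nonzero. Hence for some $c>0$ and all large $K$,
$$\sum_{e\in A\times B}(s_e-1/5)^2\ge c\,\delta^2.\tag{14}$$

In $X_K$, write $\sum_Aaa^T=\frac65I+P$ and $\sum_Bbb^T=2I+Q$. The matrices $P$ and $Q$ are traceless and $O(\delta)$. Compared with $X$, the sums of squared inner products within $A$, within $B$, and over cross pairs change by
$$\tfrac12\operatorname{tr}P^2,\qquad\tfrac12\operatorname{tr}Q^2,\qquad\operatorname{tr}PQ,$$
respectively. All three changes are $O(\delta^2)$.

Apply Taylor's theorem to these three groups of pairs, at $1/25$, $1/9$ and $1/5$. Near the first two points, $f_K'$ and $f_K''$ tend to zero uniformly. At the third, $f_K'(1/5)=\lambda K$. Since $s_e=1/5+O(1/K)$, we also have $f_K''\ge c'K^2$ between $1/5$ and $s_e$, for some $c'>0$. By (14),
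$$E_{f_K}(X_K)-E_{f_K}(\mathcal C_1)\ge\big(\tfrac12cc'K^2-O(K)\big)\delta^2>0$$
for large $K$. This contradicts (13). ∎

## References

[CHS] J. H. Conway, R. H. Hardin and N. J. A. Sloane, *Packing lines, planes, etc.: packings in Grassmannian spaces*, Experiment. Math. 5 (1996), 139–159.

[CLL] H. Cohn, D. de Laat and N. Leijenhorst, *Optimality of spherical codes via exact semidefinite programming bounds*, arXiv:2403.16874.

[CW] H. Cohn and J. Woo, *Three-point bounds for energy minimization*, J. Amer. Math. Soc. 25 (2012), 929–958; arXiv:1103.0485.

[KLT] L. Kryvonos, L. Liehr and M. A. Taylor, *Energy minimization for eight points on the sphere*, arXiv:2609.22077.
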